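\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\calclayout

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\Oo{{\mathbb O}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Ff{{\mathcal F}}
\newcommand\g{\mathfrak g}
\newcommand\kk{\mathfrak k}
\newcommand\p{\mathfrak p}
\newcommand\h{\mathfrak h}
\newcommand\ssl{\mathfrak{sl}}
\newcommand\sso{\mathfrak{so}}
\newcommand\ssp{\mathfrak{sp}}
\newcommand\K{\mathsf K}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\CT{CT}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\ch{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

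\begin{document}
\title[Quantum subgroups of symmetric pairs]{Quantum subgroups of symmetric pairs via Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric pair $\g=\kk\oplus\p$ gives a conformal embedding $\widehat\kk\subset\widehat{\sso}(\p)_1$, and hence an \'etale algebra $A$ in a modular category. We determine the simple $A$-modules and their fusion rules, up to tensoring with the fermion, for all symmetric pairs. For pairs of equal rank we give a presentation of the full Grothendieck ring, whose relations generalize level-rank duality. For the adjoint embedding of any simple Lie algebra the simple modules are given by Macdonald polynomials at $(q,t)=(-1,0)$. In type $A$ their fusion rules are Gromov--Witten invariants of the Lagrangian Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}
Level-rank duality can be viewed as a statement about one commutative algebra. The conformal embedding $(\widehat\ssp_{2n})_k\oplus(\widehat\ssp_{2k})_n\subset(\widehat\sso_{4nk})_1$ gives an \'etale algebra $A$ in $\Cc=\Cc(\ssp_{2n})_k\boxtimes\Cc(\ssp_{2k})_n$. Ostrik, Rowell and Sun \cite{ORS} derive a braid-reversing equivalence from this algebra, following the type $A$ argument of \cite{OS}. Their branching rules show that the fusion category $\Cc_A$ of $A$-modules is, up to a fermion, a copy of either factor.

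This embedding is one case of a construction of Kac and Peterson \cite{KP}, which attaches a conformal embedding $\widehat\kk\subset\widehat\sso(\p)_1$ to every symmetric pair $\g=\kk\oplus\p$. All conformal embeddings into orthogonal algebras arise this way \cite{GNO}. For most other pairs $\Cc_A$ is an exceptional \emph{quantum subgroup} in the sense of \cite{Oc,KO}; for example $(\ssl_3,\sso_3)$ gives the quantum subgroup $E_6$ of $\ssl_2$. Gannon \cite{Ga} suggests that simple currents, conformal embeddings and their level-rank duals may account for all but finitely many quantum subgroups of simple Lie algebras.

The object $A$ and its dyslectic modules are known \cite{KP,CKMP}, and they determine the complexified Grothendieck ring of $\Cc_A$ as an abstract algebra \cite{BEK}. The difficulty is to find the basis of simple objects. This has been done case by case in low rank, see \cite{Xu,Oc,CRT,Hi}. Outside level-rank duality, the only infinite series treated so far seem to be $\ssl_n$ at levels $n\pm2$, by Liu \cite{Liu}, and $\ssl_n$ at level $n$, by Edie-Michell, Snyder and Wenzl \cite{ES,EW}. These papers rely on skein theory specific to each series.

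Here we treat all symmetric pairs. Let $\Pi\in\Cc_A$ be the fermion, that is, the vector representation of $\widehat\sso(\p)_1$. Let $R$ be the character ring of $\kk$. The free module functor induces a ring homomorphism $F:R\to\Gr(\Cc_A)$. Our first result concerns the adjoint embedding $\widehat\kk_{h^\vee}\subset\widehat\sso(\kk)_1$.

\begin{thmA}
Let $\kk$ be simple of rank $r$, let $A\in\Cc(\kk)_{h^\vee}$ come from the adjoint embedding, and let $P_\lambda(q)$ be the Macdonald polynomials of $\kk$ at $t=0$. Up to tensoring with $\Pi$, the simple $A$-modules $X_I$ are labeled by the subsets $I\subset\{1,\dots,r\}$, and $\Pi\otimes X_I\cong X_I$ if and only if $|I|$ is odd. Modulo the relation $\Pi=1$,
$$F(P_\lambda(-1))=\begin{cases}2^{\lfloor |I|/2\rfloor}[X_I]&\text{if }\lambda=\sum_{i\in I}\omega_i,\\ 0&\text{if $\lambda$ is not of this form.}\end{cases}$$
\end{thmA}

So simple objects are multiplied by multiplying Macdonald polynomials. This gives the fusion graphs in all types, including the graph with $384$ vertices for $E_8$ at level $30$. For $\ssl_{n+1}$ we obtain the quantum cohomology of the Lagrangian Grassmannian (Corollary \ref{LG}), a counterpart of the relation in \cite{Wi} between the Verlinde algebra and the ordinary Grassmannian.

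Now let $\g$ be simple and let $\kk$ have the same rank. The involution is then conjugation by a group element, whose eigenspaces split an irreducible $\g$-module into $\kk$-modules, $V=V^+\oplus V^-$. Let $\epsilon(V)\in\{0,\pm1\}$ be the quantum dimension of $V$ at level $0$.

\begin{thmB}
For a pair of equal rank, $\Gr(\Cc_A)$ is the quotient of $R[\Pi]$ by $\Pi^2=1$ and the relations
$$[V^+]-\Pi\,[V^-]=\epsilon(V),\qquad V\text{ a fundamental representation of }\g.$$
The simple objects are the elements of positive dimension which have norm one for an explicit bilinear form.
\end{thmB}

For the natural representation of $\ssp_{2n+2k}$, this relation identifies the generators on the two sides of symplectic level-rank duality. Theorem \ref{general} describes the simple objects for all pairs at once, including those defined by outer involutions.

The proofs rest on a formula for the dimensions of Hom spaces between free modules: they are values at $\pm1$ of a constant term pairing for the affine root system of the pair. Macdonald's norm formula shows that the lattice spanned by free modules fails to be unimodular only by powers of $2$. The odd automorphisms supplied by the fermion account for exactly these powers.

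Our results concern fusion rules, and we do not compute associativity constraints. When $\g$ and $\kk$ have different ranks, products of arbitrary simple objects are found only modulo $\Pi=1$. Conformal embeddings into $\ssl_n$ and $\ssp_{2n}$ reduce to ours (Remark \ref{final}), but those into exceptional algebras are not considered.

Section \ref{prelim} collects the background and Section \ref{branching} computes the Hom spaces. The main theorems are proved in Section \ref{main}, except for a statement about lattices, which is proved in the appendix.

\section{Preliminaries}\label{prelim}
\subsection{Symmetric pairs}\label{pairs}
Let $\sigma$ be an involution of a complex semisimple Lie algebra $\g$, with eigenspaces $\g_0=\kk$ and $\g_1=\p$; the index of $\g_j$ is read modulo $2$. Until Remark \ref{final} the pair is irreducible. Thus either $\g$ is simple and $\sigma$ is \emph{inner} or \emph{outer}, or the pair is \emph{adjoint}: $\kk$ is simple and $\sigma$ swaps the summands of $\g=\kk\oplus\kk$. Fix a Cartan subalgebra $\h\subset\kk$, with positive roots $\Phi^+$ and Weyl group $W$. Put $r=\dim\h$ and $d=\operatorname{rank}\g-r$.

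We recall some facts from \cite[Chapters 6 and 8]{Kac}. The loop algebra $\bigoplus_j\g_jz^j$ extends to an affine Kac--Moody algebra. It is twisted in the outer case, and it is $\widehat\g$ or $\widehat\kk$ in the inner or adjoint case respectively. Its roots are the nonzero pairs $(\alpha,j)$ with $\alpha$ a weight of $\g_j$. A root is positive if $j>0$, or if $j=0$ and $\alpha\in\Phi^+$. Number the simple roots $(\alpha_i,s_i)$, $0\le i\le r$, as in the tables of \cite{Kac}. The minimal positive imaginary root is $\sum_ia_i(\alpha_i,s_i)=(0,m)$, where $m=2$ in the inner case and $m=1$ otherwise. We have $a_0=1$, except that $a_0=2$ in type $A_{2r}^{(2)}$.

The vectors $\alpha_1,\dots,\alpha_r$ form a base of a finite root system $\Phi_0$. Denote its Weyl group by $W_0$, its weight lattice by $\Gamma_0$ and its fundamental weights by $\omega_i$. The vector $\alpha_0$ lies in $\Gamma_0$ and is proportional to a root of $\Phi_0$, and $\alpha_0^\vee$ lies in the coroot lattice of $\Phi_0$. Hence $W\subset W_0$, and the elements of $\Gamma_0$ are integral weights for $\kk$. In the inner case $\Phi_0$ is the root system of $\g$. In the outer case it has type $B$, $C$ or $F_4$, so that $2\Gamma_0\subset\Z\Phi_0$.

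Define $x\in\h$ by $\alpha_i(x)=s_i$ for $1\le i\le r$. We call the pair \emph{special} if the numbering can be chosen so that $x=0$, and then we choose it so. In this case $\Phi_0$ is the root system of $\kk$. The special pairs are the adjoint ones together with $(\ssl_{2n},\ssp_{2n})$, $(\sso_{2n+2},\sso_{2n+1})$ and $(E_6,F_4)$.

\subsection{Conformal embeddings and \'etale algebras}\label{conf}
Let $\Ff=\Ff_0\oplus\Ff_1$ be the vertex superalgebra of free fermions on $\p$. Its even and odd parts are the vacuum and vector representations of $\widehat\sso(\p)_1$. The action of $\widehat\kk$ on $\Ff$ is unitary, and its Sugawara vector is the conformal vector of $\Ff$, see \cite{KP,GNO}.

If $\kk$ is semisimple, let $U\subset\Ff_0$ be the vertex algebra generated by $\kk$, and let $\Gamma$ be the weight lattice of $\kk$. Otherwise $\kk$ has a one-dimensional center, whose Heisenberg algebra extends to a rank one lattice vertex algebra $V_\Xi\subset\Ff_0$ commuting with the currents of $[\kk,\kk]$. We then include $V_\Xi$ in $U$, and let $\Gamma$ be the sum of $\Xi^*$ and the weight lattice of $[\kk,\kk]$. After replacing $\Xi$ by a sublattice, $\Gamma_0$ is a subgroup of finite index in $\Gamma$ in all cases.

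The category $\Cc$ of $U$-modules is modular, and $A=\Ff_0$ is a connected \'etale algebra in it. The dyslectic $A$-modules form the braided category of $\Ff_0$-modules \cite{KO,HKL,CKM}. The category $\Cc_A$ is a fusion category, $V\mapsto V\otimes A$ is a tensor functor, and every simple $A$-module is a summand of a free one. The object $\Pi=\Ff_1$ is invertible of order two. By \cite[Corollary 3.30]{DMNO} it lifts to the Drinfeld center of $\Cc_A$, where it generates a copy of the category of super vector spaces.

Let $R=\Z[\Gamma]^W$, with its basis of irreducible characters $\chi_\lambda$. For $\lambda$ integrable at our level, let $\widehat\lambda\in\Cc$ be the corresponding simple object. The Kac--Walton formula (see \cite[Exercise 13.35]{Kac}, \cite{Te}) says that the following rule defines a ring homomorphism $\pi:R\to\Gr(\Cc)$:
\begin{equation}\label{KW}
\pi(\chi_\mu)=\operatorname{sgn}(w)[\widehat\lambda]\ \text{ if }\mu=w\cdot\lambda,\qquad \pi(\chi_\mu)=0\ \text{ if there are no such }w,\lambda.
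\end{equation}
Here $\lambda$ is integrable, and $w$ lies in the affine Weyl group of $[\kk,\kk]$, with its shifted action at our level. Let $F:R\to\Gr(\Cc_A)$ be $\pi$ followed by the free module functor.

\subsection{Characters}
For $f\in\Z[\Gamma]$ let $\CT(f)$ be the coefficient of $e^0$, and let $\bar f$ be the image of $f$ under $e^\mu\mapsto e^{-\mu}$. For $f\in R$ let $\int f$ be the coefficient of $\chi_0$. The map
$$\partial:\Z[\Gamma]\to R,\qquad\partial f=\sum_{w\in W}w\Bigl(f\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})^{-1}\Bigr)$$
is $R$-linear, and $\partial1=1$. The Weyl integration formula gives
\begin{equation}\label{weyl}
\int\partial f=\CT\Bigl(f\prod_{\alpha\in\Phi^+}(1-e^\alpha)\Bigr).
\end{equation}

\begin{thm}[\cite{St}, {\cite[Proposition 1.6]{KL}}]\label{steinberg}
The $R$-module $\Z[\Gamma]$ is free of rank $|W|$, and the $R$-bilinear form $\partial(fg)$ on it is perfect.
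\end{thm}

The same statements hold for $\Phi_0$ and $\Gamma_0$, where we write $R_0$, $\chi^0_\lambda$, $\int_0$ and $\partial_0$. Note that $R_0\subset R$.

\subsection{Macdonald polynomials}\label{macsec}
For a root $(\alpha,j)$ define $n$ by $j=\alpha(x)+mn$. Then $a_0n$ is the coefficient of the simple root $(\alpha_0,s_0)$ in this root. Put
$$\Delta_u=\prod_{j>0}(1-u^je^\alpha),\qquad\Delta^0_q=\prod_{n>0}(1-q^ne^\alpha),$$
where both products run over roots counted with multiplicity. The coefficients of $\Delta_u$ lie in $R$, those of $\Delta_q^0$ lie in $R_0$, and both series are invariant under $f\mapsto\bar f$. Define
$$\phi_u(f)=\int f\Delta_u\quad(f\in R),\qquad\phi^0_q(f)=\int_0f\Delta^0_q\quad(f\in R_0).$$

Write $\mu\le\lambda$ if $\lambda-\mu$ is a nonnegative rational combination of $\alpha_1,\dots,\alpha_r$. Put $r_i=2$ if the affine type is $A^{(2)}_{2r-1}$, $D^{(2)}_{r+1}$ or $E_6^{(2)}$ and $\alpha_i$ is long. Put $r_i=1$ in all other cases.

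\begin{thm}\label{mac}
For dominant $\lambda=\sum\lambda_i\omega_i\in\Gamma_0$ there are unique elements
$$P_\lambda(q)\in\chi^0_\lambda+\sum_{\mu<\lambda}\Z[q^{1/a_0}]\,\chi^0_\mu$$
such that
$$\phi^0_q(P_\lambda\bar P_\mu)=\delta_{\lambda\mu}\prod_{i=1}^r\prod_{j=1}^{\lambda_i}(1-q^{r_ij}).$$
\end{thm}

These are the symmetric Macdonald--Koornwinder polynomials at $t=0$, and the displayed identity is the limit of the norm formula \cite[Chapter 5]{M2}. The coefficients are integer polynomials because $P_\lambda$ is the graded character of a local Weyl module \cite{Io,LNSSS}. All affine types are treated together in \cite{CI}.

In particular $\phi_q^0$ takes polynomial values. At $q^{1/a_0}=1$ every $P_\lambda$ with $\lambda\ne0$ lies in the radical of the pairing. So $\epsilon:=\phi_1^0$ is a ring homomorphism $R_0\to\Z$. By the affine denominator identity $\epsilon(\chi^0_\lambda)\in\{0,\pm1\}$, and in the untwisted types this is the quantum dimension at level $0$. Set
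$$y_i=\chi^0_{\omega_i}-\epsilon(\chi^0_{\omega_i}),\qquad y_I=\prod_{i\in I}y_i,\qquad\omega_I=\sum_{i\in I}\omega_i,\qquad\Sigma=\{i\ge1: mr_i=1\}.$$
Inspection of the affine diagrams gives $|\Sigma|=d$. At $q=(-1)^m$, Theorem \ref{mac} says that
\begin{equation}\label{norms}
\phi^0_q(P_\lambda\bar P_\mu)=\begin{cases}2^{|I|}&\text{if }\lambda=\mu=\omega_I\text{ with }I\subset\Sigma,\\0&\text{otherwise.}\end{cases}
\end{equation}

The two functionals are related as follows. Let $\tau_u(e^\mu)=u^{\mu(x)}e^\mu$, and let $\pr:\Z[\Gamma]\to\Z[\Gamma_0]$ be the projection killing all $e^\mu$ with $\mu\notin\Gamma_0$.

\begin{lem}\label{vertex}
For $f\in\Z[\Gamma]$ and $q=u^m$ we have $\phi_u(\partial f)=\phi^0_q(\partial_0\pr\tau_u^{-1}f)$.
\end{lem}
\begin{proof}
Let $D=\prod(1-u^je^\alpha)$ and $D_0=\prod(1-q^ne^\alpha)$, with both products over all positive roots. Then
$$D=\Delta_u\prod_{\alpha\in\Phi^+}(1-e^\alpha),\qquad D_0=\Delta_q^0\prod_{\alpha\in\Phi_0^+}(1-e^\alpha),\qquad D=\tau_u(D_0).$$
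By \eqref{weyl} the left side of the lemma equals $\CT(fD)=\CT(\tau_u^{-1}(f)D_0)$. Since $D_0$ is supported on $\Gamma_0$, this is the right side.
\end{proof}

Thus $\phi_u$ takes polynomial values too. When we specialize $u$ to $1$ or $-1$, a fractional power $u^c$ means $1$ or $e^{\pi ic}$ respectively.

\subsection{The fermion}\label{fermion}
The ring $\Gr=\Gr(\Cc_A)$ is an algebra over $\Z[\Pi]/(\Pi^2-1)$, and it carries the symmetric bilinear form
$$\langle X,Y\rangle=\dim\Hom(X,Y)+\Pi\dim\Hom(X,\Pi\otimes Y).$$
Let $\Gr_\pm$ and $\langle\,,\rangle_\pm$ be the specializations at $\Pi=\pm1$. Call a simple object $X$ \emph{fixed} if $\Pi\otimes X\cong X$. The ring $\Gr_+$ has a basis indexed by the $\Pi$-orbits of simple objects. In $\Gr_+\otimes\Q(\sqrt2)$ put $\widehat X=[X]/\sqrt2$ if $X$ is fixed, and $\widehat X=[X]$ otherwise. These elements are orthonormal for $\langle\,,\rangle_+$. Let $\K$ be their span over $\Z[\sqrt2]$.

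\begin{lem}\label{Kring}
\begin{itemize}
\item[(i)] The vectors of norm one in $\K$ are the $\pm\widehat X$. If $\widehat X=a+b$ with $a,b\in\K$ orthogonal, then $a=0$ or $b=0$.
\item[(ii)] If $a\in\Gr$ and $\langle a,a\rangle_-=0$, then $\Pi a=a$. If $\Pi a=a$, then the image of $a$ in $\K$ lies in $\sqrt2\,\K$.
\item[(iii)] $\K$ is closed under multiplication.
\end{itemize}
\end{lem}
\begin{proof}
(i) The trace of $(k+l\sqrt2)^2$ is $2k^2+4l^2$. So a sum of squares in $\Z[\sqrt2]$ equals $1$ only if it has a single nonzero term.

(ii) Let $a_X$ be the coefficient of $[X]$ in $a$. Then $\langle a,a\rangle_-$ is the sum of $(a_X-a_{\Pi\otimes X})^2$ over the orbits. A $\Pi$-invariant class is a combination of fixed objects and of classes $[X]+\Pi[X]$. These map to $\sqrt2\widehat X$ and $2\widehat X$.

(iii) By (ii), $\widehat X\widehat Y\in\K$ when at most one of $X,Y$ is fixed. Suppose both are fixed. Regarding morphisms $Z\to\Pi\otimes Z'$ as odd morphisms $Z\to Z'$ makes $\Cc_A$ a monoidal supercategory \cite[Section 1]{BE}. In it $X$ and $Y$ have odd involutions, which induce anticommuting odd involutions $a,b$ of $X\otimes Y$. The automorphism $ab$ is even, has square $-1$, and anticommutes with $a$. Its eigenspaces therefore give $X\otimes Y\cong Z\oplus(\Pi\otimes Z)$, and $\widehat X\widehat Y=[Z]$.
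\end{proof}

\section{Branching rules}\label{branching}
We need the branching rules of $\Ff$ in the following form.

\begin{thm}\label{homs}
For $f,g\in R$ we have $\langle F(f),F(g)\rangle=\phi_u(f\bar g)\big|_{u=-\Pi}$.
\end{thm}
\begin{proof}
The left side equals $\langle F(f\bar g),1\rangle$. So we may assume that $g=1$ and $f=\chi_\mu$. Let $h_\mu$ be the Sugawara conformal weight attached to $\mu$, and write $\ch$ for the $\h$-character weighted by $v^{2L_0}$. Put $B=\prod_{n\ge1}\prod_\alpha(1-v^{2n}e^\alpha)$, where $\alpha$ runs over the weights of $\kk$, including zero, with multiplicities. For the irreducible integrable $\widehat\kk$-module $L(\lambda)$, the Weyl--Kac formula reads
$$B\,\ch L(\lambda)=\sum_{w:\ w\cdot\lambda\text{ dominant}}\operatorname{sgn}(w)\,v^{2h_{w\cdot\lambda}}\chi_{w\cdot\lambda},\qquad h_{w\cdot\lambda}\in h_\lambda+\Z.$$
The embedding is conformal, so $\ch\Ff$ is the sum of $\ch L(\lambda)$ over the irreducible summands of $\Ff$. On the other hand $\ch\Ff=\prod_{n\ge0}\prod_\beta(1+v^{2n+1}e^\beta)$, where $\beta$ runs over the weights of $\p$. Hence $B\ch\Ff=\Delta_{-v}$.

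Now compare coefficients of $\chi_\mu$. As $\Delta_{-v}$ is self-dual, its coefficient is $\phi_{-v}(\chi_\mu)$. This is zero when $\pi(\chi_\mu)=0$. If $\mu=w\cdot\lambda$, it equals $\operatorname{sgn}(w)[\Ff:L(\lambda)]\,v^{2h_\mu}$. All copies of $L(\lambda)$ lie in $\Ff_j$ with $j\equiv2h_\mu\pmod2$, and their number is $\dim\Hom_\Cc(\widehat\lambda,\Ff_j)$. By adjunction this number is $\dim\Hom_{\Cc_A}(\widehat\lambda\otimes A,\Pi^j)$. Setting $v=\Pi$ and using \eqref{KW} gives the result.
\end{proof}

\begin{cor}\label{divisible}
For $f\in R_0$, the class $F(f)-\epsilon(f)$ is $\Pi$-invariant. In particular $F(y_i)/\sqrt2\in\K$.
\end{cor}
\begin{proof}
Put $y=f-\epsilon(f)$. By Theorem \ref{homs} and Lemma \ref{vertex} at $u=1$,
$$\langle F(y),F(y)\rangle_-=\phi_1(y\bar y)=\epsilon(y\bar y)=0.$$
Now apply Lemma \ref{Kring}(ii).
\end{proof}

\section{Fusion rules}\label{main}
\subsection{Special pairs}
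For a special pair $R=R_0$ and $\phi_u=\phi^0_u$. In the adjoint case $\Sigma=\{1,\dots,r\}$, so the next result contains Theorem A.

\begin{thm}\label{special}
For a special pair, the $\Pi$-orbits of simple objects of $\Cc_A$ have representatives $X_I$, $I\subset\Sigma$, such that
$$F(P_{\omega_I}(-1))=2^{|I|/2}\widehat X_I\quad\text{in }\K.$$
All other $P_\lambda(-1)$ map to zero in $\K$. The object $X_I$ is fixed if and only if $|I|$ is odd.
\end{thm}
\begin{proof}
Put $b_I=2^{-|I|/2}F(P_{\omega_I}(-1))$. By Theorem \ref{homs} and \eqref{norms}, the $b_I$ are orthonormal, and the other $P_\lambda(-1)$ map to vectors of norm zero, hence to zero.

We show by induction on the weight $\omega_I$ that $b_I\in\K$. By Corollary \ref{divisible} and Lemma \ref{Kring}(iii), the element $c_I=2^{-|I|/2}F(y_I)$ lies in $\K$. The character $y_I$ is $\chi_{\omega_I}$ plus lower terms, so
$$c_I=b_I+\sum_{\omega_J<\omega_I}\langle c_I,b_J\rangle_+\,b_J.$$
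By induction the $b_J$ in this sum lie in $\K$, and so their coefficients lie in $\Z[\sqrt2]$. Thus $b_I\in\K$. Lemma \ref{Kring}(i) gives $b_I=\pm\widehat X_I$ for a simple object $X_I$. The span of the $b_I$ contains all free modules, so every orbit of simple objects occurs.

To find the sign, choose an integrable $\lambda$ such that $X_I$ occurs in $F(\chi_\lambda)$. Then $\omega_I\le\lambda$, so $\omega_I$ is integrable too. Thus $F(\chi_{\omega_I})$ is the class of an object. Since $\langle F(\chi_{\omega_I}),b_I\rangle_+=2^{|I|/2}>0$, the sign is $+$. Finally, $2^{|I|/2}\widehat X_I$ lies in $\Gr_+$, so it is an integer multiple of $[X_I]$. This forces $X_I$ to be fixed exactly when $|I|$ is odd.
\end{proof}

The action of $\Cc$ on $\Cc_A$ can be recovered completely, without setting $\Pi=1$.

\begin{cor}\label{graphs}
For a special pair and an integrable $\lambda$, write $\chi_\lambda P_{\omega_I}(-1)=\sum_\mu c_\mu P_\mu(-1)$ and put $n_J=2^{\lfloor|J|/2\rfloor-\lfloor|I|/2\rfloor}c_{\omega_J}$. If $|J|$ is odd, then $X_J$ has multiplicity $n_J$ in $\widehat\lambda\otimes X_I$. If $|J|$ is even, then $X_J$ and $\Pi\otimes X_J$ have multiplicities
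$$\tfrac12\bigl(n_J+\delta_{IJ}\,\epsilon(\chi_\lambda)\bigr)\quad\text{and}\quad\tfrac12\bigl(n_J-\delta_{IJ}\,\epsilon(\chi_\lambda)\bigr).$$
\end{cor}
\begin{proof}
Theorem \ref{special} gives the total multiplicity of each orbit. By Corollary \ref{divisible}, the class $(F(\chi_\lambda)-\epsilon(\chi_\lambda))[X_I]$ is $\Pi$-invariant. This gives the difference of the two multiplicities.
\end{proof}

\begin{eg}
Take an adjoint pair and a minuscule weight $\omega$. At $t=0$ the Pieri formula for Macdonald polynomials (see \cite{vDE}) becomes
$$\chi_\omega P_\lambda=\sum_{\nu\in W\omega}\ \prod_{i:\,\nu_i=-1}(1-q^{\lambda_i})\,P_{\lambda+\nu}.$$
Therefore
$$F(\chi_\omega)\widehat X_I=\sum_{J:\ \omega_J-\omega_I\in W\omega}2^{|I\triangle J|/2}\,\widehat X_J,$$
where $I\triangle J$ is the symmetric difference. For example, take the natural module of $\ssp_{2r}$ at level $r+1$. It either moves an element of $I$ to a vacant neighboring place, with coefficient $2$, or adds or removes the element $1$, with coefficient $\sqrt2$. For $r=2$ we get four invertible objects and two objects of dimension $1+\sqrt3$. So $\dim\Cc_A=12+4\sqrt3$, in agreement with the general identity $(\dim\Cc_A)^2=4\dim\Cc$.
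\end{eg}

Theorem \ref{special} also shows, in every type, that the coefficient of $P_{\omega_L}$ in $P_{\omega_I}P_{\omega_J}$ is nonnegative at $q=-1$. In type $A$ these numbers count curves. View $I\subset\{1,\dots,n\}$ as a strict partition, and let $\sigma_I$ be the corresponding Schubert class on the Lagrangian Grassmannian $LG(n,2n)$. Let $\mathsf q$ be the parameter of its small quantum cohomology ring.

\begin{cor}\label{LG}
For the adjoint embedding of $\ssl_{n+1}$, the assignment $\sigma_I\mapsto2^{|I|/2}\widehat X_I$ is an injective ring homomorphism $QH^*(LG(n,2n))/(\mathsf q-2)\to\K$.
\end{cor}
\begin{proof}
Let $e_i$ be the elementary symmetric polynomials in $n+1$ variables. In terms of raising operators, put $\widetilde Q_\lambda=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\,e_\lambda$. By \cite[Theorem 1]{KT}, $QH^*(LG(n,2n))$ is the quotient of $\Z[e_1,\dots,e_n,2e_{n+1}]$ by the elements $\widetilde Q_{(i,i)}$, $1\le i\le n$, with $\sigma_I=\widetilde Q_I$ and $\mathsf q=2e_{n+1}$. Setting $e_{n+1}=1$ turns this polynomial ring into $R$. The duality between Macdonald polynomials at $t=0$ and Hall--Littlewood polynomials \cite[III.2 and VI.5]{M1} gives $\widetilde Q_\lambda=P_{\lambda^t}(-1)$. Thus $\widetilde Q_I=P_{\omega_I}(-1)$ and $\widetilde Q_{(i,i)}=P_{2\omega_i}(-1)$, and Theorem \ref{special} applies.
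\end{proof}

\subsection{Arbitrary pairs}
Let $\mathsf R$ be the quotient of $R\otimes\Q(\sqrt2)$ by the radical of the form $\phi_{-1}(fg)$. Let $M\subset\mathsf R$ be the $\Z[\sqrt2]$-subalgebra generated by the images of $R$ and of $y_1/\sqrt2,\dots,y_r/\sqrt2$. Both are defined in terms of the root system alone. Put
$$N=2^d\,[\Gamma:\Gamma_0]\,|W_0|/|W|.$$

In the inner case $\sigma$ is conjugation by $\exp(\pi ix)$. For the fundamental $\g$-module $V_i$, let $V_i^+$ (respectively $V_i^-$) be the sum of the weight spaces $\mu$ for which $(\mu-\mu_i)(x)$ is even (respectively odd). Here $\mu_i=0$ if $\omega_i\in\Z\Phi_0$, and $\mu_i=\omega_i$ otherwise. These are $\kk$-submodules. Put
$$z_i(u)=[V_i^+]+u[V_i^-]-\epsilon([V_i])\in R[u].$$
The following is proved in Section \ref{appendix}.

\begin{prop}\label{unimodular}
\begin{itemize}
\item[(i)] $\dim\mathsf R=N$.
\item[(ii)] In the inner case, for $u=\pm1$, the radical of $\phi_u(fg)$ on $R$ is the ideal generated by the $z_i(u)$. The quotient is a unimodular lattice of rank $N$.
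\item[(iii)] If $\phi_{-1}(M)\subset\Z[\sqrt2]$, then $M$ is a unimodular lattice over $\Z[\sqrt2]$ for the form $\phi_{-1}(fg)$.
\end{itemize}
\end{prop}

\begin{thm}\label{general}
For every irreducible symmetric pair, $F$ induces a ring isomorphism $M\cong\K$. There are $N$ orbits of simple objects. The classes $\widehat X$ are exactly the elements $a\in M$ of positive quantum dimension with $\phi_{-1}(a\bar a)=1$. The object $X$ is not fixed if and only if $a$ lies in the image of $R\otimes\Q$.
\end{thm}
\begin{proof}
The form $\langle\,,\rangle_+$ is positive definite. So by Theorem \ref{homs}, $F$ embeds $\mathsf R$ in $\K\otimes\Q$ and carries $\phi_{-1}(f\bar g)$ to $\langle\,,\rangle_+$. By Corollary \ref{divisible} and Lemma \ref{Kring}(iii), $M\subset\K$. Hence Proposition \ref{unimodular}(iii) applies.

The involution $f\mapsto\bar f$ permutes the $y_i$, so it preserves $M$. Thus $M$ is unimodular for $\langle\,,\rangle_+$ as well, and $\K=M\oplus M^\perp$. By Lemma \ref{Kring}(i), each $\widehat X$ lies in $M$ or in $M^\perp$. It cannot lie in $M^\perp$, since $X$ is a summand of a free module. Therefore $M=\K$.

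The count follows from Proposition \ref{unimodular}(i), and the description of the $\widehat X$ from Lemma \ref{Kring}(i). Comparing dimensions shows that the image of $R\otimes\Q$ is $\Gr_+\otimes\Q$, which gives the last assertion.
\end{proof}

For instance, the pair $(E_6,\ssp_8)$ has $N=4\cdot2\cdot3=24$, and the pair $(E_8,\sso_{16})$ has $N=2\cdot135=270$.

\subsection{Pairs of equal rank}
The next result is the precise form of Theorem B.

\begin{thm}\label{inner}
In the inner case $\Cc_A$ has $2N$ simple objects, none of them fixed, and $F$ induces an isomorphism
$$R[\Pi]\big/\bigl(\Pi^2-1,\ z_1(-\Pi),\dots,z_r(-\Pi)\bigr)\cong\Gr(\Cc_A).$$
The simple objects are the elements $a$ of positive quantum dimension with $\phi_{-\Pi}(a\bar a)=1$.
\end{thm}
\begin{proof}
By Proposition \ref{unimodular}(ii) and Theorem \ref{homs}, the image of $R$ in $\Gr_+$ is unimodular of rank $N$. So its $\Z[\sqrt2]$-span is $\K$. For a fixed $X$ this would force $[X]/2\in\Gr_+$, which is false. Hence no simple object is fixed, and $R$ maps onto $\Gr_+$.

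It follows that $\Gr$ is free of rank $N$ over $\Z[\Pi]/(\Pi^2-1)$, and that $\Gr_-$ is the standard lattice $\Z^N$. The image of $R$ in $\Gr_-$ is also unimodular of rank $N$, so it is all of $\Gr_-$. Each $z_i(-\Pi)$ vanishes in both $\Gr_+$ and $\Gr_-$, hence in $\Gr$.

The map in the theorem is therefore well defined, and by Proposition \ref{unimodular}(ii) it is an isomorphism modulo $\Pi-1$ and modulo $\Pi+1$. A module $Y$ with $(\Pi-1)Y=(\Pi+1)Y=Y$ is zero. Applying this to the cokernel shows that the map is onto. Its kernel is then a direct summand, so the kernel vanishes for the same reason.

Finally, the coefficient of $1$ in $\langle a,a\rangle$ is the sum of the squares of the coordinates of $a$. So $\langle a,a\rangle=1$ exactly when $\pm a$ is the class of a simple object.
\end{proof}

\begin{eg}
For $(\ssp_{2n+2k},\ssp_{2n}\oplus\ssp_{2k})$ we have $\Gamma=\Gamma_0$ and $N=\binom{n+k}{n}$. This is the number of simple objects of $\Cc(\ssp_{2n})_k$. The natural module gives the relation $F(\C^{2n})=\Pi\,F(\C^{2k})$. It matches the two generating objects, and the fermion in it reflects the sign twist of the braiding in \cite[Theorem 4.1]{ORS}.
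\end{eg}

\begin{rem}\label{final}
(i) For a direct sum of irreducible pairs, the proof of Theorem \ref{homs} is unchanged and $\Delta_u$ is a product. The tensor product of the lattices $M$ is unimodular. So the proof of Theorem \ref{general} identifies $\K$ with this tensor product. By \cite{GNO}, this covers every conformal subalgebra of an orthogonal algebra at level $1$.

(ii) Let $\kk'$ be a semisimple conformal subalgebra of $\ssl_n$ or $\ssp_{2n}$ at level $1$, with \'etale algebra $A'\in\Cc'$. Then $\kk'\oplus\mathfrak{gl}_1\subset\sso_{2n}$, respectively $\kk'\oplus\ssp_2\subset\sso_{4n}$, is conformal, and $A'$ is the largest subobject of $A$ lying in $\Cc'$. Hom spaces between modules induced from $\Cc'$ are thus the same over $A'$ and over $A$. So $\Cc'_{A'}$ is the fusion subcategory of $\Cc_A$ generated by these modules.

(iii) The map $\partial_0\pr$ is a form of Dirac induction, as in \cite{GKRS}. At $\Pi=-1$, the ring in Theorem \ref{inner} is $R\otimes_{R_0}\Z$, with $R_0$ acting on $\Z$ by $\epsilon$. Evans and Gannon \cite{EG} proposed describing conformal embeddings by equivariant $K$-theory, and this formula is in the same spirit.
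\end{rem}

\section{Appendix: unimodularity}\label{appendix}
We prove Proposition \ref{unimodular}. The idea is to pass from $R$ up to the character ring of the torus, and then down to $R_0$, where \eqref{norms} is available.

\subsection{Frobenius extensions}
Let $\Oo=\Z[\zeta]$, where $\zeta$ is a root of unity chosen so that $\Oo$ contains $\sqrt2$, $i$, and all $e^{\pi i\mu(x)}$ with $\mu\in\Gamma$. The ring $\Oo$ is free over $\Z$ and over $\Z[\sqrt2]$, so unimodularity can be checked over $\Oo$.

For a commutative $\Oo$-algebra $B$ and a linear map $\phi:B\to\Oo$, let $B^\phi$ be the quotient of $B\otimes\Q$ by the radical of the form $\phi(fg)$. For a submodule $Y\subset B^\phi$ put $Y^\vee=\{a\in B^\phi:\phi(aY)\subset\Oo\}$. We say that $Y$ is \emph{integral} if $Y\subset Y^\vee$, and \emph{self-dual} if $Y=Y^\vee$.

\begin{lem}\label{frob}
Let $S\supset B$ be a commutative algebra which is free of finite rank $n$ over $B$. Let $\partial:S\to B$ be a $B$-linear map such that the form $\partial(fg)$ is perfect. Then $S^{\phi\partial}=S\otimes_BB^\phi$, so $\dim S^{\phi\partial}=n\dim B^\phi$. A $B$-submodule $Y\subset B^\phi$ is integral (respectively self-dual) if and only if $SY\subset S^{\phi\partial}$ is.
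\end{lem}
\begin{proof}
Let $\{b_j\}$ and $\{b^j\}$ be dual bases of $S$. For $s=\sum b_jf_j$, with $f_j\in B\otimes\Q$, and for $g\in B\otimes\Q$, we have $\phi\partial(s\,b^jg)=\phi(f_jg)$. So $s$ lies in the radical if and only if all the $f_j$ do. Since $SY=\bigoplus b_jY=\bigoplus b^jY$, the same identity gives $(SY)^\vee=\bigoplus b_jY^\vee$. Both claims follow.
\end{proof}

\subsection{Proof of Proposition \ref{unimodular}}
Take $u=-1$, or $u=\pm1$ in the inner case. Put $q=u^m$, $\tau=\tau_u$ and $S=\Oo[\Gamma]$. Consider two subalgebras of $S$, each with a trace and a functional:
\begin{align*}
B&=R\otimes\Oo,&&\partial:S\to B,&&\phi=\phi_u;\\
B'&=\tau(R_0\otimes\Oo),&&\partial'=\tau\partial_0\pr\tau^{-1}:S\to B',&&\phi'=\phi_q^0\tau^{-1}.
\end{align*}
By Theorem \ref{steinberg}, Lemma \ref{frob} applies to $B$ with $n=|W|$. The ring $\Oo[\Gamma]$ is free over $\Oo[\Gamma_0]$, and $\pr(fg)$ is a perfect form on it. So Lemma \ref{frob} also applies to $B'$, with $n=[\Gamma:\Gamma_0]\,|W_0|$. Lemma \ref{vertex} says that $\phi\partial=\phi'\partial'$. Thus both subalgebras give the same quotient of $S\otimes\Q$.

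\emph{Part (i).} By \eqref{norms}, $(B')^{\phi'}$ has the basis $\tau P_{\omega_I}(q)$, $I\subset\Sigma$, and so has dimension $2^d$. Hence $|W|\dim B^\phi=[\Gamma:\Gamma_0]\,|W_0|\,2^d$.

\emph{Part (ii).} Here $q=1$. So $B'$ is the polynomial ring in the $\tau y_i$, and $\phi'$ is evaluation at zero. The image of $B'$ in $(B')^{\phi'}$ is $\Oo$, which is self-dual. By Lemma \ref{frob} the image of $S$ is self-dual, and therefore so is the image of $B$. Its rank is $N$, as in (i). Also, the radical of $\phi\partial(fg)$ on $S$ is the ideal generated by the $\tau y_i$.

If $\omega_i\in\Z\Phi_0$, then $\tau y_i=z_i(u)$. Otherwise $\epsilon([V_i])=0$, because $\Delta_q^0$ is supported on $\Z\Phi_0$, and then $\tau y_i=u^{\omega_i(x)}z_i(u)$. So the $z_i(u)$ lie in the radical of $\phi_u(fg)$ on $R$. Conversely, an element $f$ of this radical lies in the radical on $S$, so $f=\sum z_i(u)g_i$ with $g_i\in S$. Applying $\partial$, and then a $\Z$-linear retraction $\Oo\to\Z$, we may take $g_i\in R$.

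\emph{Part (iii).} By assumption $M$ is integral. In the inner case it contains the unimodular lattice of (ii), so it equals the $\Z[\sqrt2]$-span of that lattice. Assume now that the pair is outer or adjoint. Let $Y=\Oo M\subset B^\phi$, and let $Y'\subset(B')^{\phi'}$ be the subalgebra generated by the images of $B'$ and of the $\tau y_i/\sqrt2$.

For $\mu\in\Gamma_0$ we have $\mu(x)\in\frac12\Z$, by Section \ref{pairs}. Thus $\tau$ multiplies $e^\mu$ by a fourth root of unity. All such roots of unity are congruent to $1$ modulo $(1-i)\Oo=\sqrt2\,\Oo$. Hence $\tau y_i-y_i\in\sqrt2\,S$, and consequently
$$SY=SY'.$$
Since $Y$ is integral, Lemma \ref{frob} shows that $Y'$ is integral.

Let $Y''\subset Y'$ be the $\Oo$-span of the elements $2^{-|I|/2}\tau y_I$, $I\subset\Sigma$. They are related to the basis $2^{-|I|/2}\tau P_{\omega_I}(q)$ of $(B')^{\phi'}$ by a unitriangular matrix over the fraction field of $\Oo$. By uniqueness in Theorem \ref{mac}, $\bar P_\lambda=P_{\lambda^*}$, where $\lambda^*$ is the dual weight, and this duality preserves $\Sigma$. So by \eqref{norms} the Gram matrix of the latter basis is a permutation matrix. Thus $Y''$ is an integral lattice of full rank with Gram determinant $\pm1$, and it is self-dual. The inclusions
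$$Y''\subset Y'\subset(Y')^\vee\subset(Y'')^\vee=Y''$$
show that $Y'$ is self-dual. By Lemma \ref{frob}, so is $SY'=SY$, and hence so is $Y$. Finally, $M$ is finitely generated, being contained in the dual of a lattice of full rank. Therefore $M$ is unimodular.\qed

\end{document}
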